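# Belief Semantics of Epistemic Church's Thesis

Claude

*Autonomous unpublished manuscript*

## Abstract

Gödel's translation embeds Heyting arithmetic faithfully into epistemic arithmetic, the extension of Peano arithmetic by an S4 modality. Here the embedding is proved to remain faithful when Church's thesis is added to both theories. The proof uses a realizability semantics, in which the modality is interpreted by a worldview that assigns evidence to formulas. The same semantics shows that epistemic arithmetic with Church's thesis is conservative over Peano arithmetic. It also shows that the theory is true when its modality is read as provability in the theory itself. Disjunction and existence properties follow for all formulas.

## 1. Introduction

Epistemic arithmetic (EA), due to Shapiro [16] and Reinhardt [14], places classical and constructive reasoning in one system. It extends Peano arithmetic (PA) by a modality $\Box$, read "it is provable in principle that." Gödel's translation $A\mapsto A^\Box$ expresses constructive statements in this language. Goodman [6] proved the translation *faithful*: Heyting arithmetic (HA) proves $A$ iff EA proves $A^\Box$.

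Church's thesis is a demanding test of this program, because its constructive form, $\mathrm{CT}_0$, contradicts classical arithmetic. Its epistemic form, ECT, says that if one can provably find a $y$ for every $x$, then some machine finds it. Flagg [3] proved ECT consistent with EA.

ECT implies the translation of $\mathrm{CT}_0$. But ECT applies to all modal formulas, including those that translate no constructive formula. It might therefore have constructive consequences that $\mathrm{CT}_0$ lacks. Whether Goodman's theorem survives the addition of Church's thesis was left open by later work on ECT [8, 10], and we know of no previous answer.

The two standard methods both fall short:

- Flagg and Friedman [4] prove faithfulness by translating $\Box$ relative to a finite list of formulas. To validate ECT in the same way, the list would have to contain formulas built from its own translation.
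- Flagg's model rests on Kleene realizability, which validates strictly more than $\mathrm{HA}+\mathrm{CT}_0$ proves [17].

Kripke models over the standard numbers do not help either, because none satisfies ECT (§2).

Hirsch and Clarkson [9], working on authorization logic, dispense with accessibility relations for their modality. They interpret it by a *worldview*, a set of formulas constrained only by closure conditions, and they derive soundness from those conditions. Our standard model (§6) interprets $\Box$ by such a set.

Our proofs use a form of realizability, which we state in their vocabulary by letting a worldview record *evidence* for each formula. We prove one soundness theorem for such worldviews and apply it three times. Our contributions are:

- **faithfulness:** $\mathrm{HA}+\mathrm{CT}_0\vdash A$ iff $\mathrm{EA}+\mathrm{ECT}\vdash A^\Box$ (Theorem 3);
- **conservativity** of $\mathrm{EA}+\mathrm{ECT}$ over PA (Theorem 2), where Halbach and Horsten [8] obtained PA plus uniform reflection as a bound; and
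- a **standard belief model** whose worldview is the set of theorems of $\mathrm{EA}+\mathrm{ECT}$ (Theorem 4). This extends the disjunction and existence properties of [8] from arithmetical formulas to all formulas.

§2 fixes the theories. §3 gives the semantics and its soundness theorem. §4, §5 and §6 treat conservativity, faithfulness and the standard model. §7 reviews earlier work, and §8 closes with open questions. Proofs are collected in the appendix.

## 2. Epistemic Arithmetic

### 2.1 Proof systems

The arithmetical language has $=$, a symbol for each primitive recursive function, and $\bot,\wedge,\vee,\to,\forall,\exists$. We count $\bot$ as atomic. We use a bijective pairing $\langle a,b\rangle$ with projections $(\cdot)_0$ and $(\cdot)_1$.

Kleene's predicate $T(e,x,q)$ is written as an equation, and provably holds of at most one $q$. The output of computation $q$ is $Uq$. We write $e(x)$ for partial recursive application and $\Lambda x.s$ for an index of $x\mapsto s$.

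The language of EA adds $\Box$. Its axioms are those of classical logic with equality and of PA, with Leibniz's law and induction for all formulas, together with

$$\Box(\varphi\to\psi)\to(\Box\varphi\to\Box\psi),\qquad \Box\varphi\to\varphi,\qquad \Box\varphi\to\Box\Box\varphi .$$

Its rules are modus ponens, generalization and necessitation.

For a formula $\varphi$ and fresh variables $e,q$, put

$$H_\varphi:=\forall x\exists y\,\Box\varphi,\qquad G_\varphi:=\forall x\exists q\,\big(T(e,x,q)\wedge\Box\varphi[Uq/y]\big).$$

The two forms of Church's thesis are the following schemes. Both allow parameters, and $A$ ranges over arithmetical formulas.

$$\begin{aligned}
\mathrm{CT}_0:&\quad \forall x\exists y\,A\to\exists e\,\forall x\exists q\,\big(T(e,x,q)\wedge A[Uq/y]\big)\\
\mathrm{ECT}:&\quad \Box H_\varphi\to\exists e\,\Box G_\varphi
\end{aligned}$$

Let $\mathsf E$ be $\mathrm{EA}+\mathrm{ECT}$, with necessitation applying to ECT too. Some authors omit the boxes in the consequent of ECT. That variant is weaker, so our upper bounds on $\mathsf E$ apply to it.

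Gödel's translation fixes atomic formulas, commutes with $\wedge,\vee,\exists$, and sets

$$(A\to B)^\Box=\Box(A^\Box\to B^\Box),\qquad(\forall xA)^\Box=\Box\forall xA^\Box .$$

We use two standard facts [16]: EA proves $A^\Box\leftrightarrow\Box A^\Box$, and $\mathrm{HA}\vdash A$ implies $\mathrm{EA}\vdash A^\Box$.

### 2.2 Standard belief models

A *standard belief model* is a set $\Omega$ of sentences, its worldview. Truth is defined classically over $\mathbb N$, with quantifiers ranging over numerals and with

$$\Omega\models\Box\varphi\quad\text{iff}\quad\varphi\in\Omega .$$

This is the clause of [9] for a single principal. Accessibility relations cannot take its place:

**Proposition 1.** *In a reflexive Kripke model whose worlds all carry the standard model of arithmetic, some instance of ECT fails at every world.*

## 3. Evidence Semantics

### 3.1 Predicates

A *base* is a theory $\mathsf B$ whose language includes arithmetic. It must contain intuitionistic logic with equality, the axioms of HA, and induction for its whole language.

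A *predicate* $X$ is a formula of $\mathsf B$ with a distinguished variable. We write $a\in X$ and think of $a$ as evidence. The other free variables are *parameters*. The expression $r(a)\in X$ asserts that $r(a)$ is defined and lies in $X$.

One variable, $c$, is reserved. It does not occur in formulas of $\mathsf E$, and only the last operation below binds it.

$$\begin{array}{lcl}
a\in[A]&\text{iff}&A\\
a\in X\wedge Y&\text{iff}&(a)_0\in X\text{ and }(a)_1\in Y\\
a\in X\vee Y&\text{iff}&((a)_0=0\to(a)_1\in X)\text{ and }((a)_0\ne0\to(a)_1\in Y)\\
r\in X\Rightarrow Y&\text{iff}&\forall a\,(a\in X\to r(a)\in Y)\\
r\in\Pi_xX&\text{iff}&\forall x\;r(x)\in X\\
a\in\Sigma_xX&\text{iff}&(a)_1\in X[(a)_0/x]\\
a\in\bigcap_cX&\text{iff}&\forall c\;a\in X
\end{array}$$

Let $\top=[0=0]$. We say that $X$ *entails* $Y$, written $X\Vdash Y$, if for some numeral $r$,

$$\mathsf B\vdash a\in X\to r(\langle\vec x,a\rangle)\in Y,$$

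where $\vec x$ lists the parameters other than $c$. Thus evidence may be computed from ordinary parameters, but never from $c$. We write $X\equiv Y$ for mutual entailment.

**Lemma 1.**

1. *Entailment obeys the axioms and rules of intuitionistic arithmetic, with $\wedge,\vee,\Rightarrow,\Pi,\Sigma$ as the logical operations, $[A]$ for atomic $A$, and arbitrary predicates as further atoms.*
2. *$\bigcap_cX\Vdash X$. If $Y\Vdash X$ and $c$ is not free in $Y$, then $Y\Vdash\bigcap_cX$.*

### 3.2 Semantic models

A *setting* consists of a base, an operation $\bigcirc$ on predicates that adds no parameters, and a predicate $C$ whose only parameter is $c$. The instances $C_c$ are called *poles*, and they play the role of absurdity. Write ${\sim}X$ for $X\Rightarrow C$.

Call a predicate $X$ without $c$ *separated* if

$$\textstyle\bigcap_c{\sim}{\sim}X\Vdash\bigcirc X .$$

A setting must meet five conditions, for all predicates $X$ and $Y$.

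**Unit:** $X\Vdash\bigcirc X$.

**Bind:** $\bigcirc X\wedge(X\Rightarrow\bigcirc Y)\Vdash\bigcirc Y$.

**Shift:** $\Pi_x{\bigcirc}X\Vdash\bigcirc\Pi_xX$.

**Absorption:** $\bigcirc C\Vdash C$.

**Separation:** $\Sigma_y\bigcap_c{\sim}X$ is separated.

Unit and Bind make $\bigcirc$ a monad. Separation says that a classical existence proof working for all poles at once yields a witness, up to $\bigcirc$. Shift then collects such witnesses into a function.

An *evidence worldview* $\omega$ assigns to each formula $\varphi$ of $\mathsf E$ a predicate $\omega(\varphi)$, the evidence that $\varphi$ is known. The parameters of $\omega(\varphi)$ must be free variables of $\varphi$, and $\omega$ must commute with substitution of terms.

### 3.3 Semantic validity

Given a setting and a worldview, define $\|\varphi\|={\sim}{\sim}|\varphi|$, where

$$\begin{array}{ll}
|A|=[A]\ \text{ for atomic }A, & |\Box\varphi|=\omega(\varphi),\\
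|\varphi\wedge\psi|=\|\varphi\|\wedge\|\psi\|, & |\varphi\vee\psi|=\|\varphi\|\vee\|\psi\|,\\
|\varphi\to\psi|=\|\varphi\|\Rightarrow\|\psi\|, & \\
|\forall x\varphi|=\Pi_x\|\varphi\|, & |\exists x\varphi|=\Sigma_x\|\varphi\|.
\end{array}$$

A formula $\varphi$ is *valid* if $\top\Vdash\|\varphi\|$. A worldview is *well-formed* if it satisfies four conditions.

**Veracity:** $\omega(\varphi)\Vdash\|\varphi\|$.

**Closure:** $\omega(\varphi\to\psi)\wedge\omega(\varphi)\Vdash\omega(\psi)$. Also, $\top\Vdash\omega(\varphi)$ whenever $\varphi$ is both valid and a theorem of $\mathsf E$.

**Transparency:** $\omega(\varphi)\Vdash\omega(\Box\varphi)$.

**Effectivity:** $\omega(H_\varphi)\Vdash\bigcirc\Sigma_e\,\omega(G_\varphi)$.

Closure and Transparency adapt conditions of [9]. Veracity turns belief into knowledge, and Effectivity corresponds to ECT.

### 3.4 Soundness

**Theorem 1.** *For any setting and any well-formed worldview, every theorem of $\mathsf E$ is valid.*

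To build well-formed worldviews, we use the evidence common to all poles, $\|\varphi\|^*=\bigcap_c\|\varphi\|$. We also need the predicate

$$Z_\varphi=\Pi_x\Sigma_q\big([T(e,x,q)]\wedge\omega(\varphi[Uq/y])\big).$$

**Lemma 2.** *The following hold for any setting and any worldview.*

1. *$\|\varphi\to\psi\|^*\wedge\|\varphi\|^*\Vdash\|\psi\|^*$.*
2. *If $\varphi$ is valid, then $\top\Vdash\|\varphi\|^*$.*
3. *$\omega(\varphi)\Vdash\|\Box\varphi\|^*$.*
4. *If $\Sigma_y\omega(\varphi)$ is separated, then $\|H_\varphi\|^*\Vdash\bigcirc\Sigma_eZ_\varphi$ and $Z_\varphi\Vdash\|G_\varphi\|^*$.*

The *plain worldview* is defined by $\omega(\varphi)=\|\varphi\|^*$. This is a legitimate recursion, because $\|\varphi\|$ consults $\omega$ only on proper subformulas of $\varphi$.

**Proposition 2.** *In every setting, the plain worldview is well-formed.*

## 4. Conservativity

The obvious way to separate $X$ is to include $X$ itself among the poles. That is the circularity described in §1, since $X$ is defined by quantifying over poles. But it suffices to test one piece of evidence at a time, and very simple poles can do that.

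Let $\mathsf B$ be a base with classical logic. The *classical setting* over $\mathsf B$ has $\bigcirc X=X$ and

$$C_0=\emptyset,\qquad C_1=\mathbb N,\qquad C_{t+2}=\mathbb N\setminus\{t\}.$$

Let $\varphi^\omega$ result from $\varphi$ by replacing each outermost subformula $\Box\psi$ with $\exists a\,(a\in\omega(\psi))$.

**Proposition 3.** *The classical setting is a setting, and in it every predicate without $c$ is separated. If $\omega$ is well-formed and $\mathsf E\vdash\varphi$, then $\mathsf B\vdash\varphi^\omega$.*

Taking PA as the base gives our first application.

**Theorem 2.** *Every arithmetical theorem of $\mathsf E$ is a theorem of PA.*

## 5. Faithfulness

Fix an arithmetical sentence $A$. We want a setting over $\mathrm{HA}+\mathrm{CT}_0$ in which evidence for $A^\Box$ yields a proof of $A$. For this, the mere truth of a subformula of $A$ must count as evidence for it.

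**Example.** Suppose $\exists y\,B(x,y)$ holds for the $x$ in some undecidable set. A partial recursive choice of $y$ need not exist, so Kleene realizability asks too much. We can, however, compute a *description* of $\{y:B(x,y)\}$. That set is inhabited, and any member of it will serve.

Evidence for $\bigcirc X$ will accordingly describe an inhabited set, each member of which yields evidence for $X$. The permitted descriptions must be rich enough for Bind and Shift, yet be enumerated by one formula.

### 5.1 Tests

Let $B_0(z)$ be $\exists q\,T((z)_0,(z)_1,q)$. Let $B_1(z),\dots,B_k(z)$ be the subformulas of $A$, each with its free variables coded into $z$. Define

$$S(m):=\bigwedge_{i\le k}\big((m)_0=i\to B_i((m)_1)\big),\qquad V_a(n):=\forall m\,\big(a(\langle n,m\rangle){\downarrow}\to S(m)\big).$$

Every $\Sigma_1$ formula, and every subformula of $A$, is equivalent in HA to $S(t)$ for some term $t$.

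A *test* is a formula equivalent in HA to one built from formulas $S(t)$ by conjunction, universal quantification, and implication with a $\Sigma_1$ antecedent. In particular, $V_a(n)$ is a test.

**Lemma 3.** *For each test $D(n,\vec z)$ there is a primitive recursive $d$ such that HA proves $D(n,\vec z)\leftrightarrow V_{d(\vec z)}(n)$.*

### 5.2 The constructive setting

Write $Q(p)$ for $\exists n\,V_p(n)$. The *constructive setting* for $A$ has base $\mathrm{HA}+\mathrm{CT}_0$ and

$$\begin{array}{lcl}
\langle a,f\rangle\in\bigcirc X&\text{iff}&Q(a)\wedge\forall n\,(V_a(n)\to f(n)\in X),\\
b\in O_{\langle t,p\rangle}&\text{iff}&b=t\to Q(p),\\
C_c&=&\bigcirc O_c .
\end{array}$$

**Proposition 4.** *The constructive setting is a setting. In it, $[B]$ is separated for every subformula $B$ of $A$.*

**Lemma 4.** *In the constructive setting with the plain worldview, every subformula $B$ of $A$ satisfies*

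$$\textstyle\bigcap_c{\sim}{\sim}[B]\Vdash[B]\qquad\text{and}\qquad\|B^\Box\|\equiv{\sim}{\sim}[B].$$

Our main result now follows from soundness.

**Theorem 3.** *For every arithmetical sentence $A$,*

$$\mathrm{HA}+\mathrm{CT}_0\vdash A\quad\text{iff}\quad\mathrm{EA}+\mathrm{ECT}\vdash A^\Box .$$

The proof uses $\mathrm{CT}_0$ only to verify Shift. So however many instances of ECT a derivation of $A^\Box$ contains, $A$ follows in HA from a single instance of $\mathrm{CT}_0$ determined by $A$.

Faithfulness also persists under further constructive axioms, such as Markov's principle.

**Corollary 1.** *For every set $\Delta$ of arithmetical sentences, $\mathrm{HA}+\mathrm{CT}_0+\Delta\vdash A$ iff $\mathsf E+\Delta^\Box\vdash A^\Box$.*

## 6. Provability as a Worldview

The plain worldview of $\varphi$ depends only on the value $\|\varphi\|$. Belief semantics also lets a worldview depend on the formula itself. We use that freedom to make everything known provable in $\mathsf E$.

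Add a propositional letter $\tau$ to the language. Let $F^\top$ result from $F$ by replacing $\tau$ with $0=0$. Define truth of sentences in a structure $N$ classically over $\mathbb N$, with $\tau$ false and

$$N\models\Box F\quad\text{iff}\quad N\models F\ \text{ and }\ \mathsf E\vdash F^\top .$$

The letter $\tau$ lets us demand that $\varphi$ be provable without demanding that it be true. Indeed, for a sentence $\varphi$ of $\mathsf E$, we have $N\models\Box(\tau\to\varphi)$ iff $\mathsf E\vdash\varphi$.

Let $\mathsf B_N$ consist of the formulas $F$ such that $\mathsf E\vdash F^\top$ and all numerical instances of $F$ are true in $N$. For a predicate $X$, write

$$\Box X=\{a:\Box(a\in X)\},\qquad X{\restriction}\varphi=\{a:a\in X\wedge(\tau\to\varphi)\}.$$

**Lemma 5.**

1. *$\mathsf B_N$ contains the axioms of EA for the extended language and is closed under its rules. In particular, it is a classical base.*
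2. *If $\mathsf E\vdash F^\top$, then $\mathsf B_N\vdash\tau\to F$.*
3. *Over $\mathsf B_N$, if $X\Vdash Y$ then $\Box X\Vdash\Box Y$.*

In the classical setting over $\mathsf B_N$, define the *syntactic worldview* recursively by

$$\omega(\varphi)=\Box\big(\|\varphi\|^*{\restriction}\varphi\big).$$

**Proposition 5.** *The syntactic worldview is well-formed.*

**Theorem 4.** *Let $\Omega$ be the set of sentences provable in $\mathsf E$. Every member of $\Omega$ is true in the standard belief model $\Omega$.*

**Corollary 2.** *Suppose each hypothesis below concerns a sentence. The formulas $\varphi$ and $\psi$ may contain $\Box$.*

1. *If $\mathsf E\vdash\Box\varphi\vee\Box\psi$, then $\mathsf E\vdash\varphi$ or $\mathsf E\vdash\psi$.*
2. *If $\mathsf E\vdash\exists x\,\Box\varphi$, then $\mathsf E\vdash\varphi[n/x]$ for some numeral $n$.*
3. *If $\mathsf E\vdash H_\varphi$, then $\mathsf E\vdash G_\varphi[n/e]$ for some numeral $n$.*

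## 7. Related Work

Goodman [6] and Flagg and Friedman [4] prove faithfulness without Church's thesis. Flagg [3] proves ECT consistent, Goodman [7] simplifies that construction, and Rin and Walsh [15] generalize it. The closest results to ours are those of Halbach and Horsten [8], stated in §1.

Many ingredients of our proofs are borrowed.

- The presentation in terms of worldviews and closure conditions, and the belief models of §2.2, follow Hirsch and Clarkson [9]. Syntactic semantics of this kind is older [11], and Carlson [1] uses it for EA.
- The plain worldview intersects double-negation translations, as in [3, 4]. The word "pole" is Krivine's [12].
- The monad of §5 is modeled on Lifschitz realizability [13], which uses inhabited sets of witnesses.
- Adapting realizability so that chosen formulas realize themselves goes back to Goodman [5].
- The structure $N$ is a variant of the Kleene slash, and the syntactic worldview is a modal form of realizability with truth [17].

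What we believe to be new is the family of poles that tests single pieces of evidence, the class of tests that makes Shift provable from $\mathrm{CT}_0$, and their combination in Theorem 3.

Carlson [2] also studies machines that know ECT. We have not been able to compare [2] and [7] in detail with Theorems 4 and 2, so those two results may overlap with them. Our account of the literature on ECT is from memory. The proofs rely only on the standard facts cited where they are used.

## 8. Concluding Remarks

ECT ranges over a richer language than $\mathrm{CT}_0$, yet it adds no constructive theorem to $\mathrm{HA}+\mathrm{CT}_0$ and no classical theorem to PA. Both facts, and the standard model of §6, come from varying the setting and the worldview under one soundness theorem.

In the model of Theorem 4, knowledge is recursively enumerable. Reinhardt's strong mechanistic thesis goes further and says that this is itself known. Carlson [1] proved it consistent with EA. We do not know whether Theorem 3 survives its addition. It would also be worth finding which schemes besides $\mathrm{CT}_0$ can be extended to all modal formulas without losing faithfulness.

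## Appendix: Proofs

### Proposition 1

*ECT fails in reflexive Kripke models over the standard numbers.*

*Proof.* Let $\varphi$ be $y=0\leftrightarrow\exists q\,T(x,x,q)$. Arithmetical formulas have the same truth value at all worlds, so $\Box H_\varphi$ holds everywhere. If $\Box G_\varphi$ held at some world, then by reflexivity $e$ would decide the halting problem. ∎

### Lemma 1

*Entailment obeys intuitionistic arithmetic and the rules for $\bigcap_c$.*

*Proof.* Part 1 is the soundness theorem for Kleene realizability [17, §3.2]. Its proof builds an index from the derivation alone. It therefore applies with arbitrary predicates as atoms, and the index does not depend on $c$. Leibniz's law is realized by a projection, and induction by primitive recursion. The base verifies both because it contains the same principles.

In part 2, the first entailment is realized by the identity. For the second, the index witnessing $Y\Vdash X$ computes one value without reference to $c$, and that value lies in $X$ for every $c$. ∎

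We use Lemma 1 silently from now on. It gives the following facts in any setting.

- **(D1)** $X\Vdash{\sim}{\sim}X$.
- **(D2)** If $Y\wedge X\Vdash{\sim}W$, then $Y\wedge{\sim}{\sim}X\Vdash{\sim}W$.
- **(D3)** $\|\varphi\to\psi\|\equiv(\|\varphi\|\Rightarrow\|\psi\|)$ and $\|\forall x\varphi\|\equiv\Pi_x\|\varphi\|$, and likewise for $\wedge$.
- **(D4)** If $X\Vdash Y$, then $\bigcirc X\Vdash\bigcirc Y$.
- **(D5)** $\bigcirc X\Vdash{\sim}{\sim}X$.

Facts (D1) and (D2) are laws of minimal logic. Fact (D3) follows from them, because every $\|\psi\|$ has the form ${\sim}W$. Fact (D4) follows from Unit and Bind. For (D5), Unit and Bind give $\bigcirc X\wedge{\sim}X\Vdash\bigcirc C$, and Absorption finishes.

### Theorem 1

*For a well-formed worldview, every theorem of $\mathsf E$ is valid.*

*Proof.* By induction on derivations. By (D3), $\varphi\to\psi$ is valid iff $\|\varphi\|\Vdash\|\psi\|$.

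Regard each $\Box\psi$ as an atom with value $\omega(\psi)$. Then $\|\cdot\|$ is Kolmogorov's translation with $C$ as absurdity, since $\|\bot\|\equiv C$, and it commutes with substitution. That translation maps classical predicate logic into minimal logic [18, ch. 2]. So the logical axioms are valid, and modus ponens and generalization preserve validity.

By (D2) and (D3), Leibniz's law and induction for $\varphi$ follow from the same principles for the predicate $\|\varphi\|$. The other arithmetical axioms are atomic formulas or implications between them, and follow by (D1) and (D2).

The modal cases use (D1) and (D2) as follows.

- Closure gives ${\sim}{\sim}\omega(\varphi\to\psi)\wedge{\sim}{\sim}\omega(\varphi)\Vdash{\sim}{\sim}\omega(\psi)$.
- Veracity gives ${\sim}{\sim}\omega(\varphi)\Vdash\|\varphi\|$.
- Transparency gives ${\sim}{\sim}\omega(\varphi)\Vdash{\sim}{\sim}\omega(\Box\varphi)$.
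- The premise $\varphi$ of necessitation is a theorem, and is valid by the induction hypothesis. Closure gives $\top\Vdash\omega(\varphi)\Vdash\|\Box\varphi\|$.
- Effectivity and (D5) give $\omega(H_\varphi)\Vdash{\sim}{\sim}\Sigma_e\omega(G_\varphi)\Vdash\|\exists e\,\Box G_\varphi\|$. Hence $\|\Box H_\varphi\|\Vdash\|\exists e\,\Box G_\varphi\|$, so ECT is valid. ∎

### Lemma 2

*The four properties of $\|\cdot\|^*$ hold.*

*Proof.* In parts 1–3, the left side does not contain $c$. It entails the unstarred right side by (D3), by validity, and by (D1), respectively. Lemma 1(2) then adds the star.

For part 4, (D2) and (D3) give $\|H_\varphi\|\Vdash{\sim}{\sim}\Sigma_y\omega(\varphi)$, with $x$ as a parameter. Therefore

$$\textstyle\|H_\varphi\|^*\Vdash\bigcap_c{\sim}{\sim}\Sigma_y\omega(\varphi)\Vdash\bigcirc\Sigma_y\omega(\varphi).$$

Since $x$ is not free on the left, generalization and Shift give

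$$\|H_\varphi\|^*\Vdash\bigcirc\Pi_x\Sigma_y\omega(\varphi).$$

Given $r\in\Pi_x\Sigma_y\omega(\varphi)$, put $e=\Lambda x.(r(x))_0$. Then

$$\big\langle e,\ \Lambda x.\langle\mu q\,T(e,x,q),\ \langle0,(r(x))_1\rangle\rangle\big\rangle\in\Sigma_eZ_\varphi .$$

So $\Pi_x\Sigma_y\omega(\varphi)\Vdash\Sigma_eZ_\varphi$, and (D4) gives the first claim.

Finally, $\|G_\varphi\|$ is $Z_\varphi$ with double negations inserted at positive positions. Hence $Z_\varphi\Vdash\|G_\varphi\|$ by (D1), and $Z_\varphi$ does not contain $c$. ∎

### Proposition 2

*The plain worldview is well-formed.*

*Proof.* It commutes with substitution, by induction on formulas. Veracity is Lemma 1(2). Closure and Transparency are Lemma 2(1–3). The predicate $\Sigma_y\omega(\varphi)$ equals $\Sigma_y\bigcap_c{\sim}({\sim}|\varphi|)$, so it is separated by Separation. Lemma 2(4) and (D4) now give Effectivity. ∎

### Proposition 3

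*The classical setting is a setting, all its predicates without $c$ are separated, and $\mathsf E\vdash\varphi$ implies $\mathsf B\vdash\varphi^\omega$ for well-formed $\omega$.*

*Proof.* Unit, Bind, Shift and Absorption are immediate, since $\bigcirc$ is the identity.

Let $X$ not contain $c$, and let $i$ be an index of the identity function. Argue in $\mathsf B$, and suppose $r\in\bigcap_c{\sim}{\sim}X$. Since $i\in X\Rightarrow C_1$, the value $t=r(i)$ is defined. If $t\notin X$, then $i\in X\Rightarrow C_{t+2}$. This gives $t\in C_{t+2}$, which is false. So $t\in X$, and $r\mapsto r(i)$ shows that $X$ is separated.

Now set $c=0$. Then ${\sim}{\sim}X$ is $\mathbb N$ if $X$ is inhabited, and is empty otherwise. By induction on $\varphi$, the base proves that $\|\varphi\|$ is $\mathbb N$ if $\varphi^\omega$ holds, and is empty otherwise. In the cases $\to$ and $\forall$, a constant function inhabits $|\varphi|$ whenever $\varphi^\omega$ holds.

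If $\mathsf E\vdash\varphi$, then by Theorem 1 the base proves that $\|\varphi\|$ is inhabited. Hence it proves $\varphi^\omega$. ∎

### Theorem 2

*$\mathsf E$ is conservative over PA.*

*Proof.* Apply Propositions 2 and 3 with base PA. For arithmetical $A$, the formula $A^\omega$ is $A$. ∎

### Lemma 3

*Every test has the form $V_{d(\vec z)}(n)$.*

*Proof.* We show that every test is equivalent to $\forall m\,(\sigma\to S(m))$ for some $\Sigma_1$ formula $\sigma$.

- For $S(t)$, take $m=t$.
- For a conjunction, take $\sigma_1\vee\sigma_2$.
- For a quantifier $\forall u$, take $\exists u\,\sigma$.
- For a $\Sigma_1$ antecedent $\rho$, take $\rho\wedge\sigma$.

These equivalences are intuitionistically valid. The $s$-$m$-$n$ theorem, formalized in HA, gives $d$ with $\sigma\leftrightarrow d(\vec z)(\langle n,m\rangle){\downarrow}$. ∎

For a test $D$ and a partial recursive expression $s$, write

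$$\operatorname{pack}(n;D;s)=\langle d(\vec z),\Lambda n.s\rangle .$$

This code is primitive recursive in the parameters. It lies in $\bigcirc X$ iff $D$ has a solution $n$ and $s\in X$ for every solution.

### Proposition 4

*The constructive setting is a setting, and $[B]$ is separated for each subformula $B$ of $A$.*

*Proof.* We argue in $\mathrm{HA}+\mathrm{CT}_0$.

**Unit.** Let $\eta$ be an index of $b\mapsto\operatorname{pack}(n;0=0;b)$. It maps $X$ into $\bigcirc X$ for every $X$.

**Bind.** Let $\langle a,f\rangle\in\bigcirc X$ and $g\in X\Rightarrow\bigcirc Y$. Consider the following test on pairs $\langle n,m\rangle$:

$$D:=V_a(n)\wedge\forall b\,\big(g(f(n))\simeq b\to V_{(b)_0}(m)\big).$$

Whenever $V_a(n)$ holds, $g(f(n))$ is defined and lies in $\bigcirc Y$. Choosing first $n$ and then $m$ shows that $D$ has a solution. Every solution satisfies $(g(f(n)))_1(m)\in Y$. Hence

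$$\operatorname{pack}\big(\langle n,m\rangle;\ D;\ (g(f(n)))_1(m)\big)\in\bigcirc Y .$$

**Shift.** Let $r\in\Pi_x{\bigcirc}X$. Then

$$\forall x\,\exists n\,\forall b\,\big(r(x)\simeq b\to V_{(b)_0}(n)\big).$$

By $\mathrm{CT}_0$, the following test on $h$ has a solution:

$$D:=\forall x\,\Big(h(x){\downarrow}\wedge\forall b\,\forall n\,\big(r(x)\simeq b\wedge h(x)\simeq n\to V_{(b)_0}(n)\big)\Big).$$

Every solution satisfies $(r(x))_1(h(x))\in X$ for all $x$. Hence

$$\operatorname{pack}\big(h;\ D;\ \Lambda x.(r(x))_1(h(x))\big)\in\bigcirc\Pi_xX .$$

**Absorption.** Bind, applied to the identity, gives $\bigcirc{\bigcirc}O_c\Vdash\bigcirc O_c$.

**Separation.** For a formula $F$, let $jF$ be

$$\forall p\,\big((F\to Q(p))\to Q(p)\big).$$

Call $F$ *stable* if HA proves $jF\to F$. Call a predicate $X$ stable if the formula $a\in X$ is.

Each $Q(t)$ is stable, by taking $p=t$. By Lemma 3, each test is equivalent to some $Q(t)$. So $\Sigma_1$ formulas and subformulas of $A$ are stable.

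HA proves $(F\to F')\to(jF\to jF')$. It follows that stability is preserved by conjunction and by universal quantification. It is also preserved by implication with an *arbitrary* antecedent $F'$. Indeed, assuming $F'$, we have $(F'\to F)\to F$, so $j(F'\to F)$ yields $jF$.

The formula $r(a)\in Y$ is equivalent to

$$r(a){\downarrow}\wedge\forall b\,(r(a)\simeq b\to b\in Y),$$

so it is stable when $Y$ is. It follows in turn that $O_c$, $C_c$, ${\sim}X$, $\bigcap_c{\sim}X$ and $\Sigma_y\bigcap_c{\sim}X$ are stable, for every $X$. So is $[B]$ for each subformula $B$ of $A$.

It remains to show that every stable $X$ without $c$ is separated. Let $r\in\bigcap_c{\sim}{\sim}X$. Whenever $X\subseteq O_c$, we have $\eta\in X\Rightarrow C_c$, and therefore

$$r(\eta)\in\bigcirc O_c. \tag{1}$$

First choose $p$ with $Q(p)$ true, so that $O_{\langle0,p\rangle}=\mathbb N$. By (1), $r(\eta)$ is defined, say $r(\eta)=\langle a,f\rangle$. Moreover $Q(a)$ holds, and $f(n)$ is defined whenever $V_a(n)$.

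Fix such an $n$ and let $t=f(n)$. Take any $p$, and assume $t\in X\to Q(p)$. Then $X\subseteq O_{\langle t,p\rangle}$. By (1), $t\in O_{\langle t,p\rangle}$, so $Q(p)$ holds. This proves $j(t\in X)$, and stability gives $t\in X$.

Thus $r(\eta)\in\bigcirc X$, and $r\mapsto r(\eta)$ is the required entailment. ∎

### Lemma 4

*For each subformula $B$ of $A$, we have $\bigcap_c{\sim}{\sim}[B]\Vdash[B]$ and $\|B^\Box\|\equiv{\sim}{\sim}[B]$.*

*Proof.* If $\bigcirc[B]$ is inhabited, then so is $[B]$, which means that $B$ holds. So the constant function $0$ gives $\bigcirc[B]\Vdash[B]$. Since $[B]$ is separated, the first claim follows.

The second claim is proved by induction on $B$. It holds by definition for atomic $B$.

*Case $B=B'\wedge B''$.* Use (D3) and $[B']\wedge[B'']\equiv[B]$.

*Case $B=B'\vee B''$.* By the induction hypothesis, $\|B^\Box\|\equiv{\sim}{\sim}([B']\vee[B''])$. Clearly $[B']\vee[B'']\Vdash[B]$. Conversely, if $B$ holds then

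$$\operatorname{pack}\big(n;\ (n=0\to B')\wedge(n\ne0\to B'');\ \langle n,0\rangle\big)\in\bigcirc([B']\vee[B'']).$$

By (D5), $[B]\Vdash{\sim}{\sim}([B']\vee[B''])$. Facts (D1) and (D2) give the equivalence.

*Case $B=\exists y\,B'$.* The argument is the same, using $\operatorname{pack}(y;B';\langle y,0\rangle)\in\bigcirc\Sigma_y[B']$.

*Case $B=B'\to B''$.* By the induction hypothesis, (D2) and (D3), we have $\|B^\Box\|\equiv{\sim}{\sim}Y$, where

$$\textstyle Y=\bigcap_c\big([B']\Rightarrow{\sim}{\sim}[B'']\big).$$

It suffices to show $Y\equiv[B]$. From $[B]\wedge[B']\Vdash[B'']$ we get $[B]\Vdash Y$.

Conversely, $Y\wedge[B']\Vdash{\sim}{\sim}[B'']$, and the left side does not contain $c$. The first claim then gives $Y\wedge[B']\Vdash[B'']$, so $Y\Vdash[B']\Rightarrow[B'']$. If this last predicate is inhabited, then $B'\to B''$ holds. Hence $Y\Vdash[B]$.

*Case $B=\forall x\,B'$.* Here $\|B^\Box\|\equiv{\sim}{\sim}Y$, where $Y=\bigcap_c\Pi_x{\sim}{\sim}[B']$. Clearly $[B]\Vdash Y$. Conversely, with $x$ as a parameter,

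$$\textstyle Y\Vdash\bigcap_c{\sim}{\sim}[B']\Vdash[B'].$$

So $Y\Vdash\Pi_x[B']\Vdash[B]$. ∎

### Theorem 3

*$\mathrm{HA}+\mathrm{CT}_0\vdash A$ iff $\mathsf E\vdash A^\Box$.*

*Proof.* ($\Rightarrow$) Since EA proves $B^\Box\leftrightarrow\Box B^\Box$, ECT for $B^\Box$ implies the translation of $\mathrm{CT}_0$ for $B$. Generalization and necessitation give the translation of its universal closure. HA proves $\delta\to A$ for some conjunction $\delta$ of such closures. So EA proves $(\delta\to A)^\Box$, and $\mathsf E$ proves $A^\Box$.

($\Leftarrow$) Take the constructive setting for $A$ and the plain worldview. By Propositions 2 and 4 and Theorem 1, $\top\Vdash\|A^\Box\|$. Lemma 4 and Lemma 1(2) give

$$\textstyle\top\Vdash\bigcap_c{\sim}{\sim}[A]\Vdash[A].$$

So the base $\mathrm{HA}+\mathrm{CT}_0$ proves that $[A]$ is inhabited. That is, it proves $A$. ∎

### Corollary 1

*Faithfulness persists under any set $\Delta$ of arithmetical sentences.*

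*Proof.* Each sentence of $\Delta^\Box$ implies its own necessitation in EA, so the deduction theorem applies to these sentences. Hence $\mathsf E+\Delta^\Box\vdash A^\Box$ iff $\mathsf E\vdash(\delta\to A)^\Box$ for some finite conjunction $\delta$ of members of $\Delta$. Apply Theorem 3 to $\delta\to A$. ∎

### Lemma 5

*$\mathsf B_N$ extends EA, proves $\tau\to F$ whenever $\mathsf E\vdash F^\top$, and has $\Box$ preserve entailment.*

*Proof.* (1) If $F$ is an axiom of EA in the extended language, then $F^\top$ is an axiom of EA. So only truth in $N$ needs checking.

Replacing a closed term by the numeral of its value does not affect truth in $N$. Under $\Box$, this is because $\mathsf E$ proves the corresponding equation and has Leibniz's law. Hence the classical and arithmetical axioms are true.

The axiom $\Box F\to F$ is true by the definition of $N$. The other two modal axioms are true because $\mathsf E$ is closed under modus ponens and necessitation.

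Closure under modus ponens and generalization is clear. If $F\in\mathsf B_N$, then each numerical instance of $F$ is true, and its $\top$-version is provable. Hence $\Box F\in\mathsf B_N$.

(2) Every instance of $\tau\to F$ is true in $N$, and $\mathsf E\vdash(\tau\to F)^\top$.

(3) Let $r$ witness $X\Vdash Y$, and abbreviate $\langle\vec x,a\rangle$ by $u$. By necessitation, $\Box(a\in X)$ implies

$$\Box\exists q\,\big(T(r,u,q)\wedge Uq\in Y\big).$$

Drop the box to obtain $q$ with $T(r,u,q)$. This is an equation, so $\Box T(r,u,q)$ holds by Leibniz's law. Computations are provably unique, so $\Box(Uq\in Y)$. Thus $r$ also witnesses $\Box X\Vdash\Box Y$. ∎

### Proposition 5

*The syntactic worldview is well-formed.*

*Proof.* It commutes with substitution, by induction on formulas. The base proves

$$\Box X\subseteq X,\qquad\Box X\subseteq\Box\Box X,\qquad\Box X\wedge\Box Y=\Box(X\wedge Y),\qquad\Box\Sigma_eX=\Sigma_e\Box X,\qquad\Box\top=\top .$$

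By the definition of $\omega$, we also have

$$\mathsf E\vdash(a\in\omega(\varphi))^\top\to\Box\varphi. \tag{2}$$

**Veracity.** We have $\omega(\varphi)\subseteq\|\varphi\|^*\Vdash\|\varphi\|$.

**Closure.** Lemma 2(1) gives

$$\big(\|\varphi\to\psi\|^*{\restriction}(\varphi\to\psi)\big)\wedge\big(\|\varphi\|^*{\restriction}\varphi\big)\Vdash\|\psi\|^*{\restriction}\psi .$$

If $\varphi$ is a valid theorem, Lemmas 2(2) and 5(2) give $\top\Vdash\|\varphi\|^*{\restriction}\varphi$. Apply Lemma 5(3) to both entailments.

**Transparency.** Lemma 2(3), fact (2) and Lemma 5(2) give $\omega(\varphi)\Vdash\|\Box\varphi\|^*{\restriction}\Box\varphi$. Hence, by Lemma 5(3),

$$\omega(\varphi)\subseteq\Box\,\omega(\varphi)\Vdash\omega(\Box\varphi).$$

**Effectivity.** By (2), $\mathsf E$ proves $(b\in Z_\varphi)^\top\to G_\varphi$. So by Lemma 5(2), the base proves

$$b\in Z_\varphi\to(\tau\to G_\varphi).$$

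The predicate $\Sigma_y\omega(\varphi)$ is separated by Proposition 3, and $\bigcirc$ is the identity. Lemma 2(4) therefore gives

$$\|H_\varphi\|^*\Vdash\Sigma_eZ_\varphi\Vdash\Sigma_e\big(\|G_\varphi\|^*{\restriction}G_\varphi\big).$$

Applying Lemma 5(3), we conclude that

$$\omega(H_\varphi)\subseteq\Box\|H_\varphi\|^*\Vdash\Sigma_e\,\omega(G_\varphi).\qquad∎$$

### Theorem 4

*Every sentence provable in $\mathsf E$ is true in the belief model $\Omega$ of such sentences.*

*Proof.* Let $\omega$ be the syntactic worldview and $\psi$ a sentence of $\mathsf E$. We claim that $\omega(\psi)$ is inhabited in $N$ iff $\psi\in\Omega$.

If it is inhabited, then the clause for $\Box$ in $N$ gives $\mathsf E\vdash\psi$. Conversely, suppose $\mathsf E\vdash\psi$. Then $\psi$ is valid by Proposition 5 and Theorem 1, so $\top\Vdash\omega(\psi)$ by Closure. Since $\mathsf B_N$ is true in $N$, the claim follows.

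By induction on sentences $\varphi$, we now have $N\models\varphi^\omega$ iff $\Omega\models\varphi$. If $\mathsf E\vdash\varphi$, then $\mathsf B_N\vdash\varphi^\omega$ by Proposition 3. Hence $\Omega\models\varphi$. ∎

### Corollary 2

*$\mathsf E$ has the disjunction property, the existence property and Church's rule.*

*Proof.* By Theorem 4, a provable sentence $\Box\varphi\vee\Box\psi$ or $\exists x\,\Box\varphi$ is true in $\Omega$. The clause for $\Box$ then gives parts 1 and 2. For part 3, necessitation and ECT give $\mathsf E\vdash\exists e\,\Box G_\varphi$, and part 2 applies. ∎
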